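\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{all}{Statement}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}

\title{A short construction of indecomposable coverings\\ with homothetic polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Kov\'acs: the homothets of a convex polygon with at least four sides, or of a concave polygon with no parallel sides, form arbitrarily thick coverings of the plane that do not split into two coverings. A single formula handles both cases, and in fact every polygon except the triangle.
\end{abstract}

\section{Introduction}

A family of planar sets is an \emph{$m$-fold covering} of a set $P$ if each point of $P$ lies in at least $m$ of its members. It is \emph{decomposable} if its members can be colored red and blue so that each color covers $P$. A \emph{homothet} of a set $S$ is a set $\lambda S+t$, where $\lambda>0$ is called its \emph{ratio}. A \emph{polygon} is the compact region bounded by a simple closed polygonal curve, with no straight angle at a vertex.

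Pach \cite{P80} asked for which sets $S$ all sufficiently thick coverings of the plane with translates of $S$ are decomposable. Open convex polygons have this property \cite{PT10}, while the open disc does not \cite{PP16}. P\'alv\"olgyi \cite{P10} constructed arbitrarily thick indecomposable coverings of finite point sets with translates of any concave polygon that has no parallel sides. For a recent survey, see \cite{DKPPT}.

For homothets, Keszegh and P\'alv\"olgyi \cite{KP12} showed that a $12$-fold covering of a set with finitely many homothets of a triangle is always decomposable. Kov\'acs \cite{K15} proved the following theorem for convex polygons and for concave polygons with no parallel sides. Our proof needs neither restriction.

\begin{thm}\label{main}
If a polygon $S$ is not a triangle, then for every positive integer $m$ the plane has an indecomposable $m$-fold covering with homothets of $S$.
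\end{thm}

Kov\'acs also showed that for convex $S$ the ratios can be kept close to $1$. He conjectured the same for concave polygons with no parallel sides \cite[Remark 4]{K15}. The next theorem includes both cases.

\begin{thm}\label{equal}
Suppose in addition that no two sides of $S$ lie on a common line, and let $\varepsilon>0$. Then the covering in Theorem \ref{main} can be chosen with all ratios between $1-\varepsilon$ and $1+\varepsilon$.
\end{thm}

The only earlier proof of Kov\'acs's theorem that we know of is the original one. It builds arrangements of wedges and small homothets by a double induction, turns them into coverings by Minkowski addition, and relies on the separate construction of \cite{P10} for concave polygons. We replace these steps by one choice of two vectors (Statement \ref{vectors}) and one formula, (\ref{formula}) below. The proofs use no result from the literature.

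Several of the ideas are borrowed. The underlying hypergraph is that of P\'alv\"olgyi \cite{P10}, written out on a complete binary tree, and the use of rapidly decreasing scales is also his. Following the colors down a tree goes back to Pach, Tardos and T\'oth \cite{PTT09}. From \cite{K15} we take the idea of working near two vertices while varying the ratio, the completion of the covering by homothets that avoid a finite set, and, for Theorem \ref{equal}, the use of two nearly collinear groups of points.

\section{Preparations}

Call a vertex of $S$ \emph{convex} if its interior angle is less than $\pi$. Every vertex of $S$ on the boundary of $\conv S$ is convex.

\begin{all}\label{vertices}
If $S$ is not a triangle, then it has two convex vertices $a$ and $b$ such that neither of the sides at $a$ lies on the line $ab$.
\end{all}

\begin{proof}
Suppose not, and let $p,q,r$ be three vertices of $\conv S$. The two sides at $p$ must lie on the lines $pq$ and $pr$, so every convex vertex lies on one of these two lines. The same holds at $q$ and at $r$. Hence every convex vertex lies on two of the lines $pq,qr,rp$, and so it is one of $p,q,r$. In particular, $\conv S$ is the triangle $pqr$. The side leaving $p$ along $pq$ ends on the boundary of this triangle, hence at a convex vertex, which must be $q$. Likewise $qr$ and $rp$ are sides, so $S$ is a triangle.
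\end{proof}

Fix such a pair. After an affine transformation, $a=(0,0)$ and $b=(0,1)$. Let $V$ and $W$ be the closed convex wedges with apex at the origin for which $S$ coincides with $a+V$ near $a$, and with $b+W$ near $b$. Neither boundary ray of $V$ is vertical.

We describe the homothets close to $S$ by small vectors $z=(z_0,z_1,z_2)\in\R^3$. Put
$$\alpha(z)=(z_0,z_1),\qquad \beta(z)=(z_0,z_2),\qquad S(z)=(1+z_2-z_1)S+\alpha(z).$$
The vertices of $S(z)$ corresponding to $a$ and $b$ are $a+\alpha(z)$ and $b+\beta(z)$. Near these vertices $S(z)$ coincides with translates of $V$ and $W$. Thus, in terms of the closed convex cones $A=\alpha^{-1}(V)$ and $B=\beta^{-1}(W)$, for all $z,z'$ close enough to $0$ we have
\begin{equation}\label{local}
a+\alpha(z')\in S(z)\iff z'-z\in A,\qquad\quad
b+\beta(z')\in S(z)\iff z'-z\in B.
\end{equation}

\begin{all}\label{vectors}
There are vectors $u,v\in\R^3$ such that
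$$u\in(\inte A)\setminus B,\qquad v\in(\inte B)\setminus A,\qquad \pm(u-v)\notin A\cup B.$$
\end{all}

\begin{proof}
A \emph{chord} of a wedge is a segment that joins its two boundary rays and avoids its apex. Take a non-vertical chord of $V$ and one of $W$. Scale them about the origin so that their projections $I$ and $J$ to the $x$-axis both have length $1$. We may assume that $I\ne J$: since neither boundary ray of $V$ is vertical, we can slide the endpoints of the first chord along these rays so that both $x$-coordinates increase by the same small amount.

Let $y=f(x)$ and $y=g(x)$ be the lines of the two chords. The line $\gamma(x)=(x,f(x),g(x))$ in $\R^3$ is in $A$ exactly for $x\in I$, and in $\inte A$ for $x\in\inte I$. The same holds for $B$ and $J$. As $I$ and $J$ are different intervals of equal length, we can pick $x_1\in(\inte I)\setminus J$ and $x_2\in(\inte J)\setminus I$. Then $u=\gamma(x_1)$ and $v=\gamma(x_2)$ satisfy the first two conditions. If $u-v$ or $v-u$ belonged to the convex cone $A$ or $B$, then that cone would contain a halfline of $\gamma$. This is impossible, because $I$ and $J$ are bounded.
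\end{proof}

\section{Proof of Theorems \ref{main} and \ref{equal}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=2m-1$, and let $\delta>0$ be small. For a word $w=w_1\dots w_k$ whose letters are the vectors $u$ and $v$, put
\begin{equation}\label{formula}
z(w)=\delta w_1+\delta^2w_2+\dots+\delta^kw_k .
\end{equation}
To each word $s$ of length less than $n$, including the empty word, assign the homothet $S_s=S(z(s))$. To each word $w$ of length $n$ assign the two points $a_w=a+\alpha(z(w))$ and $b_w=b+\beta(z(w))$. We claim that if $\delta$ is small enough, then
\begin{equation}\label{incidence}
a_w\in S_s\iff w\text{ begins with }su,\qquad\quad
b_w\in S_s\iff w\text{ begins with }sv.
\end{equation}
Indeed, let $j-1$ be the length of the longest common prefix of $s$ and $w$. Then
$$\lim_{\delta\to0}\frac{z(w)-z(s)}{\delta^{j}}=
\begin{cases}
u&\text{if $w$ begins with $su$,}\\
v&\text{if $w$ begins with $sv$,}\\
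\pm(u-v)&\text{otherwise.}
\end{cases}$$
By Statement \ref{vectors}, this limit is in the interior of $A$ in the first case, and outside the closed cone $A$ in the other two. It is in the interior of $B$ in the second case, and outside $B$ in the other two. There are only finitely many pairs $s,w$, so (\ref{incidence}) follows from (\ref{local}). In particular, the homothets $S_s$ are distinct.

Let $P$ be the set of those points $a_w$ and $b_w$ that lie in at least $m$ of the homothets $S_s$. Color the homothets red and blue in any way. Build a word $w$ of length $n$ letter by letter: if $s$ has been written so far, append $u$ when $S_s$ is red, and $v$ when it is blue. By (\ref{incidence}), the homothets containing $a_w$ are all red, and there is one for each letter $u$ of $w$. Those containing $b_w$ are all blue, and there is one for each letter $v$. One of the two letters occurs at least $m$ times, so $a_w$ or $b_w$ is a point of $P$ covered by only one color.

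The homothets $S_s$ therefore form an indecomposable $m$-fold covering of the finite set $P$. Add all homothets of $S$ that are disjoint from $P$. They cover each point outside $P$ infinitely many times, and they change nothing on $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
The ratios of the homothets $S_s$ tend to $1$ as $\delta\to0$, so only the added homothets need attention. We repeat the construction with a more careful choice of $a,b$ and $u,v$.

Choose vertices $a,b$ of $\conv S$ that lie on two distinct parallel supporting lines and are not joined by a side of $S$. If $\conv S$ is a triangle, then any two of its vertices not joined by a side will do. Otherwise take a diagonal $pr$ of $\conv S$, and let $a$ and $b$ be vertices of $\conv S$ farthest from the line $pr$, one on each side. Then $ab$ is a diagonal of $\conv S$ separating $p$ from $r$. It is not a side of $S$, since the rest of the boundary of $S$ would have to cross it to connect $p$ and $r$. In both cases the line $ab$ contains at most one side of $S$, and that side is not the segment $ab$. So, after exchanging $a$ and $b$ if necessary, they are as in Statement \ref{vertices}.

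The conditions of Statement \ref{vectors} are open, so we may assume that neither $\alpha(u-v)$ nor $\beta(u-v)$ is parallel to a side of $\conv S$. Write $P=P_a\cup P_b$, where $P_a$ consists of points $a_w$ and $P_b$ of points $b_w$. Fix $T=\lambda S$ with $\max(0,1-\varepsilon)<\lambda<1$. For small $\delta$ the following hold.
\begin{enumerate}
\item[(i)] No translate of $T$ meets both $P_a$ and $P_b$.
\item[(ii)] Every point $q\notin P$ lies in a translate of $T$ that avoids $P_a$, and in one that avoids $P_b$.
\end{enumerate}
For (i), note that $T$ is strictly narrower than the strip between the supporting lines at $a$ and $b$, while $a_w\to a$ and $b_w\to b$ as $\delta\to0$.

For (ii), let $e=\alpha(u-v)$. The two supporting lines of $T$ parallel to $e$ touch it in single points $c$ and $c'$, and these remain the only points of contact for all directions close enough to $e$. Hence the line through $q$ in any such direction strictly separates $(T+q-c)\setminus\{q\}$ from $(T+q-c')\setminus\{q\}$, and no line of that direction meets both sets. On the other hand, if $w$ and $w'$ first differ in position $j$, then $\delta^{-j}(a_w-a_{w'})\to\pm e$. So for small $\delta$, independently of $q$, any two points of $P_a$ (equal or not) lie on a line of such a direction. Thus one of $T+q-c$ and $T+q-c'$ avoids $P_a$, and both contain $q$. The argument for $P_b$ is the same, with $e=\beta(u-v)$.

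Now let $q\notin P$. The vectors $t$ with $q\in T+t$ form the connected set $q-T$. Those for which $T+t$ meets $P_a$ or $P_b$ form the closed sets $P_a-T$ and $P_b-T$, respectively. These two sets are disjoint by (i), and neither contains $q-T$ by (ii). So their union misses a nonempty, relatively open part of the polygon $q-T$. In other words, $q$ lies in infinitely many translates of $T$ disjoint from $P$. Adding all translates of $T$ disjoint from $P$ to the homothets $S_s$ gives the required covering.
\end{proof}

\medskip
\noindent{\bf Remark 1.} For the square with diagonal $ab$ we have $V=\{y\ge|x|\}$ and $W=\{y\le-|x|\}$, and one can take $u=(-2,3,-1)$ and $v=(2,1,-3)$. For a triangle the sliding step in Statement \ref{vectors} is not available, because $V$ and $W$ both have a vertical boundary ray.

\medskip
\noindent{\bf Remark 2.} None of the points $a_w,b_w$ lies on the boundary of a homothet $S_s$, and the added homothets cover each point outside $P$ infinitely many times with their interiors. So both theorems hold for open polygons as well.

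\medskip
\noindent{\bf Remark 3.} The same formula gives the indecomposable $m$-fold coverings with axis-parallel rectangles of unit width of \cite[Theorem 3]{K15}. Take $S(z)=[z_0,1+z_0]\times[z_1,1+z_2]$, $a=(0,0)$ and $b=(1,1)$. Then (\ref{local}) holds with $V=[0,\infty)^2$ and $W=-V$, and the vectors $u=(1,1,-3)$ and $v=(-1,3,-1)$ satisfy the conditions of Statement \ref{vectors}. For small $\delta$ no two points of $P$ are at the same height, so thin rectangles of unit width avoiding $P$ complete the covering.

\medskip
\noindent{\bf Remark 4.} The hypothesis on collinear sides in Theorem \ref{equal} was used only in choosing $a$ and $b$. We have not determined whether it can be dropped.

\end{document}
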